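# Upward-Planar Drawings with Bounded Span: Beyond Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** The span of a directed acyclic graph is the least $s$ for which the graph has a crossing-free drawing with integer y-coordinates in which every edge rises monotonically by at most $s$. Angelini et al. (WG 2026) proved that computing the span is fixed-parameter tractable (FPT) in the vertex cover number, and asked whether this extends to treedepth.

We determine how far their theorem extends. The problem is FPT in the *one-sided vertex integrity*, a parameter that generalizes both the vertex cover number and the vertex integrity plus the number of sources. It is solvable in polynomial time for every fixed vertex integrity. It is not FPT in the vertex integrity, unless every problem verifiable in polynomial time and linear space can be solved in subexponential time. Finally, it is NP-complete for graphs of treedepth at most 12, so the answer to the question is negative unless P = NP.

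## 1 Introduction

A directed acyclic graph (DAG) is easiest to read when its edges point upward, do not cross, and are short. An *upward-planar layered drawing*, or simply a *drawing*, places the vertices on horizontal lines with integer y-coordinates, called *layers*. Its edges are non-crossing curves whose y-coordinate increases strictly from tail to head. The *span* of an edge $(a,b)$ is $y(b)-y(a)$, and $\mathrm{span}(G)$ is the least $s$ such that $G$ has a drawing in which no span exceeds $s$. Given $G$ and $s$, the problem **Span Upward Planarity** asks whether $\mathrm{span}(G)\le s$.

**Motivations and related work.** Angelini et al. [1] introduced this problem and proved it NP-complete for $s=2$, both on trees and on biconnected single-source graphs. They showed that it is FPT in the treedepth plus $s$. Their main parameterized result is that, for the vertex cover number, the dependence on $s$ can be removed. They left open whether it can be removed for treedepth.

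For undirected graphs it can: Bekos et al. [3] bound the span by a function of the treedepth. For DAGs the span is unbounded already at vertex cover number two [1]. Between the two parameters lies the vertex integrity, to which many algorithms for the vertex cover number extend [9]. To our knowledge, no polynomial-time algorithm for the span was known even for constant vertex integrity.

We build on several earlier ideas. Nested paths whose order encodes a schedule appear in the reductions of Barth et al. [2] and of [1]. Copies of $K_{2,m}$ are used to force long edges in [1, 3]. Our FPT algorithm follows the plan of [1, Sect. 6.2], which groups nested degree-2 vertices into blocks and then solves an integer program. Our machine simulation uses Minsky's encoding [13] and is similar in spirit to lower bounds for fixed counter systems [6].

**Our Results.** The *one-sided vertex integrity* $\mathrm{ovi}(G)$ is defined like the vertex integrity $\mathrm{vi}(G)$, except that no remaining component may contain both a source and a sink of $G$. For connected graphs with at least one edge, the treedepth, these two parameters, and the vertex cover number satisfy
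$$\mathrm{td}(G)\le \mathrm{vi}(G)\le \mathrm{ovi}(G)\le \mathrm{vc}(G)+1 .$$
We classify the problem along this chain.

- It is FPT in $\mathrm{ovi}$ (Theorem 12). This contains the theorem of [1] and is strictly more general: $m$ triangles sharing their source have $\mathrm{ovi}\le3$ and $\mathrm{vc}\ge m$. It also gives an FPT algorithm for $\mathrm{vi}$ plus the number of sources (Corollary 13).
- It is in XP with respect to $\mathrm{vi}$ (Theorem 8).
- It is not FPT in $\mathrm{vi}$, unless every language accepted nondeterministically in polynomial time and linear space can be decided in time $O(2^{\varepsilon m})$ for every $\varepsilon>0$, where $m$ is the input length. Under the Exponential Time Hypothesis (ETH), the dependence on $\mathrm{vi}$ is at least doubly exponential (Theorem 6).
- It is NP-complete for $\mathrm{td}\le 12$ (Theorem 4).

**Preliminaries.** Structural parameters refer to the underlying undirected graph. We have $\mathrm{vi}(G)\le k$ if there is a set $M$ of at most $k$ vertices such that $|M|+|C|\le k$ for every component $C$ of $G-M$. We have $\mathrm{ovi}(G)\le k$ if $M$ can moreover be chosen so that no such $C$ contains both a source and a sink of $G$. The treedepth is the least height, counted in vertices, of a rooted forest on $V(G)$ in which every edge of $G$ joins an ancestor to a descendant.

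The *attachments* of a component $C$ of $G-M$ are its neighbors in $M$. Its *bridge* consists of $C$, its attachments, and all edges with an endpoint in $C$. Two components are in the same *class* if their bridges are isomorphic as digraphs by a map that fixes each attachment. There are $2^{O(k^2)}$ classes.

We may assume that edges are drawn as polylines. An angle between consecutive edges at a vertex is a *source angle* if both are outgoing, and a *sink angle* if both are incoming. It is *large* if it contains the downward, respectively upward, direction, and *small* otherwise. Large angles occur only at sources and sinks. We use the following fact [4].

> **(A)** In a drawing of a connected DAG, a bounded face with $a$ source angles has $a$ sink angles, and exactly $a-1$ of these $2a$ angles are large.

We also use two operations. A layer without vertices can be *deleted* by rescaling the y-axis, which increases no span. A drawing in a region bounded by two y-monotone curves can be *transplanted* into any other such region with the same y-range, by a map that is affine on each horizontal line. We write $[k]=\{1,\dots,k\}$.

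## 2 Lower Bounds

Both lower bounds come from a single reduction.

### 2.1 Edges with a Prescribed Minimum Span

Let $H$ be a DAG with positive integer edge weights $\lambda$. A drawing of $H$ is *$s$-feasible* if every edge $e$ has span between $\lambda(e)$ and $s$.

A *diamond* on an edge $e=(a,b)$ with $\lambda(e)\ge2$ consists of two new *hubs* $x,x'$, the directed paths $\langle a,x,b\rangle$ and $\langle a,x',b\rangle$, and $\lambda(e)-2$ new *ears* $w$, each with the edges $(x,w)$ and $(x',w)$. Let $G(H)$ be obtained from $H$ by adding two diamonds on every such edge.

**Lemma 1.** *We have $\mathrm{span}(G(H))\le s$ if and only if $H$ has an $s$-feasible drawing. Moreover, $\mathrm{td}(G(H))\le \mathrm{td}(H)+3$.*

*Proof.* Given an $s$-feasible drawing, draw the diamonds of $e=(a,b)$ side by side along $e$. Put the hubs on layer $y(a)+1$. Nest the ears between the two paths of their diamond, on the layers $y(a)+2,\dots,y(a)+\lambda(e)-1$. Every new edge has smaller span than $e$.

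Conversely, consider a drawing of $G(H)$. The four paths from $a$ to $b$ through the hubs of $e$ are ordered from left to right. Take the diamond that has a hub on the second path. This hub, and hence every ear of the diamond, lies inside the cycle formed by the first and the fourth path. So these ears lie strictly between the layers $y(a)+1$ and $y(b)$.

Let $w,w'$ be two of these ears. One of the three $x$–$x'$ paths through $a$, $w$ and $w'$ lies inside the cycle formed by the other two. It is not the path through the lowest vertex $a$. So, say, $w'$ lies inside a cycle whose highest point is $w$. Hence the ears occupy distinct layers, and $y(b)-y(a)\ge\lambda(e)$.

For the treedepth, one of $a,b$ is an ancestor of the other in an optimal forest for $H$. Below the deeper one, attach $x$, then $x'$, and then all ears as leaves. ∎

### 2.2 A Reduction from Job Sequencing

An instance of **Guarded Sequencing** consists of a start vector $z\in\mathbb Z^d$ and $N\ge1$ jobs. Job $i$ has an *update* $a_i\in\mathbb Z^d$ and a *guard* $T_i\subseteq[d]$. Given an ordering of the jobs, let $z_t$ be $z$ plus the updates of the first $t-1$ jobs. The ordering is *valid* if, for every $t\in[N]$, we have $z_t(j)\ge0$ for all $j$ in the guard of the $t$-th job. Set
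$$P=2+\max_{i,j}|a_i(j)|,\qquad h=\max_j|z(j)|+2NP,\qquad s=2h .$$

**Lemma 2.** *In time polynomial in $d$ and $s$, we can construct an upward-planar DAG $G$ with $O(d^2s)$ vertices such that $\mathrm{span}(G)\le s$ if and only if there is a valid ordering. We have $\mathrm{vi}(G)\in O(d^2+dP)$, and $\mathrm{td}(G)\le12$ if $d=2$.*

*Proof.* We construct a weighted DAG $H$ and set $G=G(H)$. Each job becomes a zigzag path, and a rigid frame forces these paths to be stacked in a corridor.

**Construction.** The graph $H$ contains internally disjoint paths $Q_0,\dots,Q_{N+1}$ between two vertices $u$ and $v$. We call $Q_0$ the *floor*, $Q_{N+1}$ the *ceiling*, and $Q_i$, for $i\in[N]$, the path of job $i$. The path $Q_i$ visits the *corners*
$$u=q_i^0,\ p_i^1,\ q_i^1,\ \dots,\ p_i^d,\ q_i^d,\ p_i^{d+1}=v .$$
Consecutive corners are joined by a directed path from the $q$-corner to the $p$-corner.

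The *frame* consists of the floor, the ceiling, two vertices $\sigma,\tau$, and five more directed paths. These are the *walls* from $\sigma$ to $u$ and from $u$ to $\tau$, and paths from $\sigma$ to $\tau$, from $\sigma$ to $q_0^1$, and from $p_{N+1}^1$ to $\tau$. With $c_j=(2j-1)s$, we assign the following heights, where $j\in[d]$.

| vertex | $u$ | $v$ | $\sigma$ | $\tau$ | $p_0^j$ | $p_{N+1}^j$ | $q_0^j$ | $q_{N+1}^j$ |
|---|---|---|---|---|---|---|---|---|
| height | $0$ | $c_{d+1}$ | $-c_{d+1}$ | $c_{d+1}+s$ | $c_j$ | $c_j+s$ | $-c_j-s$ | $-c_j$ |

Each directed path of the frame whose ends differ in height by $ms$ gets $m$ edges of weight $s$.

On the path of job $i$, all edges have weight 1. The directed path from $q_i^j$ to $p_i^{j+1}$ has $4j+2$ edges, for $0\le j\le d$. The one from $q_i^j$ to $p_i^j$ has $4j-1$ edges if $j\in T_i$, and $4j$ edges otherwise.

Finally, for $i\in[N]$ and $j\in[d]$, we attach *stubs*, that is, edges whose other endpoint is a new leaf:

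- an outgoing stub of weight $h-1-z(j)$ at $p_0^j$;
- an outgoing stub of weight $P-1-a_i(j)$ at $p_i^j$;
- an incoming stub of weight $P-1$ at $q_i^j$;
- an incoming stub of weight $h-1-(N-1)P$ at $q_{N+1}^j$.

All weights lie in $[s]$. For an ordering of the jobs, define
$$U_j(t)=c_j+h+(t-1)P-z_t(j),\qquad L_j(t)=-c_j-h+(t-1)P .$$
Rename the jobs according to this ordering. Then $U_j(1),\dots,U_j(N+1)$ arise from $c_j$ by successively adding one plus the weight of the stub at $p_0^j,\dots,p_N^j$. Likewise, $L_j(N),\dots,L_j(0)$ arise from $-c_j$ by successively subtracting one plus the weight of the stub at $q_{N+1}^j,\dots,q_1^j$. Moreover,
$$U_j(t)-L_j(t)=(4j-1)s-z_t(j). \tag{1}$$
Since $|z_t(j)|\le h-NP$, we have $U_j(N+1)\le c_j+s$. Also $L_j(0)\ge-c_j-s$.

**Valid ordering ⇒ feasible drawing.** Place the frame vertices at their heights. Put $p_t^j$ at height $U_j(t)$ and $q_t^j$ at height $L_j(t)$, for $t\in[N]$. Use the x-coordinate $0$ for $\sigma,u,\tau$, the x-coordinate $2j-1$ for all $p_i^j$, and $2j$ for all $q_i^j$. Draw the path from $\sigma$ to $\tau$ to the left of the walls, and draw all other directed paths straight. Draw each stub vertically, with span equal to its weight.

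On each vertical line $x=1,\dots,2d$, the paths appear in the order $Q_0,\dots,Q_{N+1}$, and every stub ends before the next path. So there is no crossing.

For $t\in[N]$ we have $c_j<U_j(t)<c_j+s$ and $-c_j-s<L_j(t)<-c_j$. Hence every directed path of a job with $m$ edges rises by at least $m$. It also rises by at most $ms$, except possibly for the paths with $4j-1$ edges. For those, this bound follows from (1) and validity. Spreading the inner vertices evenly gives an $s$-feasible drawing. For an arbitrary ordering, the same layout shows that $G$ is upward-planar.

**Feasible drawing ⇒ valid ordering.** Let $y(u)=0$. Every frame edge has span exactly $s$, so all frame vertices are at their heights. In particular, $\sigma$ and $\tau$ lie outside the cycle $Z=Q_0\cup Q_{N+1}$. So do the walls and the frame path from $q_0^1$ via $\sigma$ and $\tau$ to $p_{N+1}^1$ that avoids $u$.

The ends of this last path alternate with $u$ and $v$ on $Z$. Therefore all job paths lie inside $Z$. Rename the jobs so that the cyclic order around $u$ is $Q_0,\dots,Q_{N+1}$, followed by the two walls.

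Let $\eta_j^+=c_j-\frac12$ and $\eta_j^-=-c_j+\frac12$. If $Q_i$ reaches the line $y=\eta$, let $Q_i[\eta]$ be its part from $u$ to its first point on this line. For $j\in[d]$, the highest points of $Q_0[\eta_j^-]$ and $Q_{N+1}[\eta_j^-]$ are $p_0^j$ and $p_{N+1}^j$. The lowest points of $Q_0[\eta_{j+1}^+]$ and $Q_{N+1}[\eta_{j+1}^+]$ are $q_0^j$ and $q_{N+1}^j$.

**Claim 3.** *Let $j\in[d]$ and $0\le i\le N$.*

*(a) If all paths reach $\eta=\eta_j^-$, then $Q_i[\eta]$ and its outgoing stubs lie strictly below the highest point of $Q_{i+1}[\eta]$.*

*(b) If all paths reach $\eta=\eta_{j+1}^+$, then $Q_{i+1}[\eta]$ and its incoming stubs lie strictly above the lowest point of $Q_i[\eta]$.*

To prove (a), let $W$ be the part of the lower wall between $u$ and the line $y=\eta$. The arcs $W,Q_0[\eta],\dots,Q_{N+1}[\eta]$ lead from $u$ to this line, stay above it, and meet only in $u$. The upper wall rises above all of them, so it lies in the unbounded region into which they cut the half-plane.

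Hence, up to reflection, the arcs end on the line in the order $W,Q_0,\dots,Q_{N+1}$ or in the order $Q_0,\dots,Q_{N+1},W$. Of any three arcs, the middle one is enclosed by the other two and the line, and so are its outgoing stubs. In the second order, $p_{N+1}^j$ would thus be lower than $p_0^j$, which is false. In the first order, $Q_i[\eta]$ is enclosed by $W$ and $Q_{i+1}[\eta]$. This proves (a). Part (b) follows by reflecting the y-axis, which exchanges the roles of the two walls, and of floor and ceiling.

All paths reach $\eta_{d+1}^+$, since they end in $v$. Suppose that all paths reach $\eta_{j+1}^+$. By (b), each job path goes below $-c_j$ before doing so, and hence reaches $\eta_j^-$ earlier. By (a), it then goes above $c_j$ before reaching $\eta_j^-$, and hence reaches $\eta_j^+$ still earlier.

By downward induction on $j$, each job path $Q_i$ first meets the lines in the order $\eta_1^+,\eta_1^-,\dots,\eta_d^+,\eta_d^-,\eta_{d+1}^+$. The highest points of the parts $Q_i[\eta_j^-]$ and the lowest points of the parts $Q_i[\eta_{j+1}^+]$ are therefore $2d$ distinct local extrema of $Q_i$, occurring alternately along it. The path has only $2d$ inner local extrema, so these points are $p_i^j$ and $q_i^j$, respectively.

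Claim 3 now says that $p_{i+1}^j$ lies above the stub at $p_i^j$, and that $q_i^j$ lies below the stub at $q_{i+1}^j$. Hence $y(p_t^j)\ge U_j(t)$ and $y(q_t^j)\le L_j(t)$ for $t\in[N]$. If $j\in T_t$, these two vertices are joined by $4j-1$ edges, so (1) gives $z_t(j)\ge0$. Thus the ordering is valid.

**Parameters.** The frame and its stubs have $O(d^2)$ edges, each with $O(s)$ diamond vertices. Each job contributes $O(d^2+dP)$ vertices. Deleting the frame, its stubs and their hubs leaves single ears and one component per job. This gives the bounds on the size and the vertex integrity.

For $d=2$, the graph $H-\{u,v\}$ consists of one tree with 78 vertices and $N$ trees with at most 33 vertices each. A tree with fewer than $2^7$ vertices has treedepth at most 7. Hence $\mathrm{td}(H)\le9$, and Lemma 1 completes the proof. ∎

### 2.3 NP-Hardness for Bounded Treedepth

**Theorem 4.** *Span Upward Planarity is NP-complete for upward-planar DAGs of treedepth at most 12.*

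*Proof.* Membership in NP is shown in [1]. We reduce from 3-partition, which is strongly NP-hard [8]. It asks whether $3m$ integers, each strictly between $B/4$ and $B/2$ and with total $mB$, can be split into $m$ groups of sum $B$.

Let $d=2$ and $z=(-B,B)$. For each integer $a$, create a job with update $(a,-a)$ and empty guard. Add $m$ *separators* with update $(-B,B)$ and guard $\{1,2\}$. An ordering is valid exactly if the integers preceding the $t$-th separator sum to $tB$, for every $t\in[m]$. Such an ordering exists if and only if the required partition does. Since $s\in O(mB)$, Lemma 2 gives a polynomial reduction. ∎

### 2.4 Hardness for Vertex Integrity

In Lemma 2, the vertex integrity depends neither on the number of jobs nor on the start vector. This allows us to simulate long computations.

**Lemma 5.** *For every nondeterministic single-tape Turing machine $\mathcal M$ there is a constant $c$ with the following property. Suppose that on input $\omega$ the machine stays within the first $S$ cells and halts within $T$ steps, where $|\omega|\le S\le T$. Let $K\ge1$ be an integer and let $n^*=cK^3T\,2^{cS/K}$. In time polynomial in $n^*$, we can construct an integer $s$ and an upward-planar DAG $G$ with at most $n^*$ vertices and $\mathrm{vi}(G)\le cK^2$, such that $\mathrm{span}(G)\le s$ if and only if $\mathcal M$ accepts $\omega$.*

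*Proof.* We first simulate $\mathcal M$ by a nondeterministic counter machine. Each instruction leads from one control state to another. In addition, it may increment a counter, decrement a positive counter, or test a counter for zero.

Cut the tape into $K$ blocks of $b=\lceil S/K\rceil$ cells. Store each block in two stacks, one for its cells to the left of the head and one for its other cells. The control state records the state of $\mathcal M$ and the block containing the head. A step of $\mathcal M$ then takes $O(1)$ stack operations.

Encode each stack by a counter, whose digits in a suitable constant base $\beta$ are nonzero and represent the symbols. With one auxiliary counter, a stack operation takes $O(1)$ instructions and $O(\beta^b)$ steps [13]. The resulting machine has $O(K)$ counters and states, a single accepting state, and $I\in O(K)$ instructions. Its running time is at most some $\Theta\in O(T\beta^b)$, and its initial counter values, which encode $\omega$, are less than $\beta^b$.

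We represent a configuration by a vector of dimension $d\in O(K)$. Each control state has a coordinate, which is $0$ for the current state and $-1$ otherwise. A counter with value $x$ has two coordinates, with values $x-1$ and $-x$. Let $z$ represent the initial configuration.

For each instruction we create $\Theta$ identical jobs, whose update is the change that the instruction causes in this vector. The guard contains the coordinate of the state in which the instruction starts. It also contains the coordinate $x-1$ for a decrement, or the coordinate $-x$ for a zero test. Thus the guard holds exactly when the instruction can be executed. Finally, we add $I\Theta+\max_j|z(j)|$ *cleanup jobs*. Their update is $(1,\dots,1)$, and their guard is the coordinate of the accepting state.

In a valid ordering, the jobs before the first cleanup job form an accepting run. Conversely, given an accepting run, schedule its instructions, then all cleanup jobs, and then the unused jobs. After the cleanup jobs, no coordinate is ever negative, so this ordering is valid. We have $P=3$ and $s\in O(KT\beta^b)$, and the claim follows from Lemma 2. ∎

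**Theorem 6.** *Consider Span Upward Planarity for $n$-vertex DAGs of vertex integrity at most $k$.*

*(a) If it can be solved in time $f(k)\,n^{O(1)}$ for some function $f$, then every language accepted nondeterministically in polynomial time and linear space can be decided deterministically in time $O(2^{\varepsilon m})$ on inputs of length $m$, for every $\varepsilon>0$.*

*(b) Under ETH, it cannot be solved in time $2^{2^{o(\sqrt k)}}n^{O(1)}$.*

*Proof.* (a) Apply Lemma 5 with $S\in O(m)$, polynomial $T$, and constant $K$. Then $k$ is constant, and the total time is $2^{O(m/K)}m^{O(1)}$. Choose $K$ large enough.

(b) By ETH and sparsification [10], there is a $\delta>0$ such that 3-SAT with $\nu$ variables and $O(\nu)$ clauses cannot be solved in time $O(2^{\delta\nu})$. Such formulas can be verified in polynomial time and space $S\in O(\nu\log\nu)$. Apply Lemma 5 with $K=\lceil C\log\nu\rceil$ for a constant $C$. Then $k\in O(C^2\log^2\nu)$, and the total time is $2^{\nu^{o(1)}}2^{O(\nu/C)}$. For large $C$ this is a contradiction. ∎

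The conclusion of (a) would, for example, yield discrete logarithms on elliptic curves over $m$-bit prime fields in time $O(2^{\varepsilon m})$. This contradicts a standard cryptographic assumption. We do not know how to derive (a) from FPT ≠ W[1]. A DAG of vertex integrity $k$ is described by $G[M]$ and the sizes of its classes, so a W[1]-hardness proof would compress instances of Clique to $g(k)\log n$ bits for some function $g$.

## 3 Parameterized Algorithms

In this section $G$ is connected and planar, since connected components can be drawn separately. We also assume $s\le n$, since empty layers can be deleted.

A set $M$ witnessing $\mathrm{vi}(G)\le k$ or $\mathrm{ovi}(G)\le k$ is found by the usual branching [7]. As long as some component of $G-M$ violates the definition, we branch on its vertices, or on a connected set of $k+1$ of them if it is larger. The search has depth at most $k$.

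### 3.1 Parameterization by Vertex Integrity

A *completion* of $G$ is a digraph $H\supseteq G$ on $V(G)\cup\{\sigma,\tau\}$, together with a map $y\colon V(H)\to\{0,\dots,n+1\}$ with $y(\sigma)=0$ and $y(\tau)=n+1$, such that:

- **(C1)** $y$ increases along every edge of $H$, and by at most $s$ along every edge of $G$;
- **(C2)** $H$ is planar, it has exactly one source and exactly one sink, and these are adjacent.

The next lemma is a form of the known characterization of level planarity by st-graphs; see [2].

**Lemma 7.** *We have $\mathrm{span}(G)\le s$ if and only if $G$ has a completion.*

*Proof.* Take a drawing on the layers $1,\dots,n$, and enclose it by two y-monotone curves from $\sigma$ to $\tau$. From each source of $G$, move vertically down until the current drawing is hit. If an edge or one of the two curves is hit, continue alongside it to its lower end. This gives an incoming edge without crossings. Treat the sinks symmetrically, and keep one of the two curves as the edge $(\sigma,\tau)$.

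Conversely, a completion is a planar st-graph. Such a graph can be drawn with any y-coordinates that increase along its edges [1, Sect. 5]. ∎

**Theorem 8.** *Span Upward Planarity can be solved in time $f(k)\,n^{2^{O(k^2)}}$ for DAGs of vertex integrity $k$, where $f$ is computable.*

*Proof.* Every path in $G$ has $O(k^2)$ vertices. Hence, for every completion $H$, the graph $H-\{\sigma,\tau\}$ is planar and has radius $O(k^2)$. A planar graph of radius $r$ has treewidth at most $3r+1$ [14]. So $H$ has a tree decomposition whose bags all contain $M^+=M\cup\{\sigma,\tau\}$ and have size at most some $w\in O(k^2)$. We search over all completions and all such decompositions simultaneously.

A *partial completion* is a triple $(H,y,X)$ with $M^+\subseteq X\subseteq V(H)\subseteq V(G)\cup\{\sigma,\tau\}$ and $|X|\le w$, subject to two conditions. First, $H$ contains all edges of $G$ between its vertices and satisfies (C1). Second, every neighbor in $G$ of a vertex of $V(H)\setminus X$ belongs to $V(H)$.

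Following the tree decomposition, every completion can be built from partial completions with $V(H)=X=M^+$ by four operations:

- *introduce* a new vertex into $X$, together with its y-coordinate and its edges of $G$ to $X$;
- *add* an edge between two vertices of $X$;
- *forget* a vertex of $X\setminus M^+$ whose neighbors in $G$ all belong to $V(H)$;
- *join* two partial completions that agree on $X$ and $y|_X$ and share no other vertex.

Condition (C2) is expressible in monadic second-order logic. By [5], we can therefore compute a finite set of *types* for digraphs with at most $w$ distinguished vertices, with two properties. The type of $(H,X)$ decides (C2). The type after each operation is computable from the types of the operands.

A component of $G-M$ that avoids $X$ lies either entirely inside or entirely outside $V(H)$. The *signature* of $(H,y,X)$ consists of:

- $X$, the restriction $y|_X$, and the type of $(H,X)$;
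- the set $C\cap V(H)$, for each component $C$ that meets $X$;
- for each class, the number of its components that avoid $X$ and lie in $V(H)$.

There are at most $f(k)\,n^{2^{O(k^2)}}$ signatures.

Permuting components of one class that avoid $X$ is an automorphism of $G$ and preserves the signature. Hence the signatures determine whether an operation applies to *some* partial completions with these signatures, and they determine the signature of the result. Specifically:

- A vertex of a component that avoids $X$ can be introduced exactly if the count of its class is not yet maximal.
- The conditions for adding an edge, for forgetting a vertex, and for introducing any other vertex involve only $y|_X$ and the recorded sets.
- A join is possible exactly if the operands agree on $X$ and $y|_X$, their recorded sets meet only in $X$, and for each class their counts sum to at most the number of its components that avoid $X$.

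We compute the closure of the initial signatures under the four operations, in time polynomial in the number of signatures. We accept if some signature in the closure accounts for all vertices and has a type satisfying (C2). Correctness follows from Lemma 7. ∎

### 3.2 Parameterization by One-Sided Vertex Integrity

Now let $M$ witness $\mathrm{ovi}(G)\le k$. We may assume $M\ne\emptyset$, as otherwise $n\le k$. Since $G$ has no $K_{3,3}$-minor, at most $2\binom k3$ components have three or more attachments. We call a component with two attachments *transversal* if its bridge contains a directed path between them.

**Lemma 9.** *The span does not change if we keep only one component of each class with a single attachment, and only three components of each transversal class.*

*Proof.* We show how to reinsert any number of copies into a drawing of the reduced graph.

Let $C$ have the single attachment $u$. By symmetry, assume that $C$ contains no source of $G$. Then the bridge of $C$ lies above $u$, and it contains a directed path from $u$ to its highest vertex. After we erase $C$, this path is a free y-monotone curve. We extend it slightly upward and transplant copies of the bridge into thin regions side by side along it.

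For three transversal components of one class, consider their directed paths between the attachments. The bridge with the middle path lies between the other two paths. We erase its component and transplant copies of the bridge along the middle path. ∎

After this reduction, the number of components considered so far is bounded by a function of $k$. We call them *exceptional*.

Every other component has two attachments $u,v$ and is not transversal. If it contains no source of $G$, we call it *upper*. In this case $u$ and $v$ are exactly the sources of its bridge: walking backward from an edge entering one attachment would lead to the other. The remaining components contain no sink of $G$ and are called *lower*. A *bundle* is the set of all upper, or of all lower, components with the same attachments. We describe everything for upper bundles; lower bundles are symmetric.

An *arch* consists of two y-monotone curves that rise from $u$ and $v$ and meet only in their common top, the *apex*. Apex heights lie in $\mathbb Z+\frac12$. A *band* is a bounded region between two arches that meet only in $u$ and $v$, such that its angles at $u$ and $v$ are small.

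By (A), a band has a large angle at one apex, and the other apex is its highest point. The horizontal segment through the lower apex cuts the band into two legs and a cap, each bounded by two y-monotone curves. By transplanting these three parts, and reflecting if necessary, a drawing can be moved between any two bands with the same four corner heights. Also, a band can be divided into smaller bands by arches with any prescribed intermediate apex heights.

Fix $y(u)$, $y(v)$ and $s$, and let $\mu=\max\{y(u),y(v)\}+k+\frac12$. A bridge of the bundle *fits* $[\alpha,\alpha']$ if it has a drawing of span at most $s$ inside a band with apex heights $\alpha<\alpha'$.

**Lemma 10.** *Suppose that a bridge $B$ fits $[\alpha,\alpha']$.*

*(a) Then $B$ fits $[\alpha,\alpha+p]$ for some positive integer $p\le\min\{k,\alpha'-\alpha\}$.*

*(b) If $\alpha\ge\mu$, then $B$ fits $[\alpha-1,\alpha'-1]$.*

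*Proof.* The component of $B$ has fewer than $k$ vertices. For (a), delete empty layers between the two apexes until their distance is at most $k$. For (b), one of the $k$ layers directly above $\max\{y(u),y(v)\}$ is empty, and we delete it. ∎

A *stack* for the bundle is a band with apex heights $\mu\le\alpha<\alpha'$, together with triples $(B_j,p_j,m_j)$ for $j\in[r]$. Here $B_j$ is a class of the bundle, $p_j\in[k]$, $m_j\ge1$ is an integer, and the pairs $(B_j,p_j)$ are distinct. With $\alpha_j=\alpha+\sum_{i\le j}m_ip_i$, we require
$$\alpha_r\le\alpha'\qquad\text{and}\qquad B_j\text{ fits }[\alpha_j-p_j,\alpha_j]\ \text{ for all } j\in[r]. \tag{2}$$
Each triple *holds* $m_j$ components of class $B_j$.

**Lemma 11.** *There is a computable function $g$ such that $\mathrm{span}(G)\le s$ if and only if the following objects exist:*

- *a drawing of span at most $s$ of $G[M]$ together with the bridges of at most $g(k)$ components, called explicit;*
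- *at most $g(k)$ stacks that together hold exactly the other components, and whose arches can be added to this drawing without crossings so that their bands become distinct faces.*

*Proof.* Suppose that these objects exist. Divide the band of each stack into $m_1$ bands of height $p_1$, then $m_2$ bands of height $p_2$, and so on. By (2) and Lemma 10(b), each of these bands accommodates a bridge of the corresponding class. This yields a drawing of $G$.

Conversely, let $\Gamma$ be a drawing of $G$ of span at most $s$. Make the exceptional components explicit, as well as all bundles with fewer than three components. Consider any other bundle, say an upper one, and let $\Gamma_0$ be the subdrawing formed by its bridges. These bridges are cyclically ordered around $u$. Between two consecutive ones lies a face of $\Gamma_0$ incident to both $u$ and $v$, which we call a *gap*. Every other face of $\Gamma_0$ is bounded by a single bridge.

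Call a face of $\Gamma_0$ *bad* if it is unbounded, contains the large angle at $u$ or $v$, or contains any other part of $\Gamma$. A component with an attachment outside $\{u,v\}$ lies in the same face as that attachment. A lower component attached to $u$ and $v$ lies in the face with the large angle at $u$. Hence the number of bad faces is at most $k+3$ plus the number of exceptional components. Make all components whose bridges bound a bad face explicit.

Let $F$ be a gap that is not bad. Since $u$ and $v$ are the only sources of $\Gamma_0$, the face $F$ has no large source angle. By (A), it has exactly one small sink angle, say at the vertex $t$. An ascending curve in $F$ can be continued until it enters this angle. So there are ascending curves in $F$ from $u$ and from $v$ to a common point at height $y(t)-\frac12$. If they meet earlier, we let them run side by side. This gives an arch in $F$. As $F$ is a face of $\Gamma$ bounded only by this bundle, the arches of different bundles do not cross.

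Each non-explicit component now lies alone in the band between the arches of its two gaps. These bands form boundedly many *runs* of consecutive bands. An apex has a large angle on exactly one side, so the apex heights along a run are monotone. Make the components in the $k$ lowest bands of each run explicit. The rest of the run, if any, forms a single band with apex heights $\mu\le\alpha<\alpha'$.

It remains to turn this band into a stack. We use Jackson's earliest-deadline rule [11]. By Lemma 10(a), each bridge in the band fits an interval of some length $p\in[k]$, and these intervals have disjoint interiors and lie in $[\alpha,\alpha']$. Group the bridges by their class and their value of $p$. Let the *deadline* of a group be the largest upper endpoint of its intervals. Number the groups by increasing deadlines $\delta_1\le\dots\le\delta_r$, and let $(B_j,p_j,m_j)$ describe the $j$-th group.

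The intervals of the first $j$ groups lie in $[\alpha,\delta_j]$, so $\alpha_j\le\delta_j\le\alpha'$. The class $B_j$ fits $[\delta_j-p_j,\delta_j]$, and $\alpha_j-p_j\ge\alpha\ge\mu$. Hence Lemma 10(b) yields (2). ∎

**Theorem 12.** *Computing the span of a DAG $G$ is FPT with respect to $\mathrm{ovi}(G)$.*

*Proof.* We apply Lemma 9, and then test the condition of Lemma 11 for each $s\le n$.

The *sketch* of a drawing, with apexes counted as vertices, records the order of the y-coordinates, including ties. It also records the left-to-right order of vertices and edges on every horizontal line through a vertex. A sketch determines the faces and their large angles, and it can be realized with any y-coordinates in the recorded order. The sketches with a bounded number of vertices can be enumerated in bounded time.

We branch over the following choices, whose number depends only on $k$:

- the number of explicit components of each class;
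- the number of stacks for each bundle, and their sequences of pairs $(B_j,p_j)$;
- a sketch of the explicit part together with the arches, in which the bands are faces;
- for each pair $(B_j,p_j)$ of each stack, a sketch of $B_j$ inside a band, to witness (2).

For each choice we set up an integer program. Its variables are the multiplicities $m_j$ and the y-coordinates in all sketches, shifted by $\frac12$ for apexes. Its constraints state that:

- the y-coordinates have the recorded orders, and the edges of $G$ have span at most $s$;
- each stack satisfies $\mu\le\alpha$, $m_j\ge1$ and $\alpha_r\le\alpha'$;
- in the sketch for $(B_j,p_j)$, the attachments have the same heights as in the main sketch, and the apexes have heights $\alpha_j-p_j$ and $\alpha_j$;
- for each class, the explicit and the held components add up to the size of the class.

All constraints are linear, since the $p_j$ are fixed. The number of variables depends only on $k$, so feasibility can be decided in FPT time [12]. By Lemma 11, we have $\mathrm{span}(G)\le s$ if and only if one of these programs is feasible. ∎

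Adding all sources to $M$ shows that $\mathrm{ovi}(G)$ is at most $\mathrm{vi}(G)$ plus the number of sources.

**Corollary 13.** *Computing the span is FPT with respect to the vertex integrity plus the number of sources. In particular, it is FPT in the vertex integrity for single-source DAGs.*

## 4 Conclusion

Computing the span is FPT as long as the small components do not contain both a source and a sink. Once they do, they can form stacked zigzags that simulate counters. The problem then remains polynomial for each fixed vertex integrity, but is conditionally not FPT, and it becomes NP-complete for bounded treedepth.

Several questions remain. We did not optimize the constant 12; what is the smallest treedepth for which the problem is NP-hard? Can Theorem 6(a) be based on ETH or on FPT ≠ W[1]? What is the complexity with respect to the treedepth plus the number of sources? Finally, our reductions only separate span $s$ from span $s+1$, which leaves room for a parameterized approximation scheme.
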